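# Test-and-Set against a Strong Adversary with ⌈log n⌉ + 4 Registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of read/write registers needed to implement a one-shot test-and-set object for $n$ asynchronous processes. Any number of processes may crash, and the schedule is chosen by a strong adversary that sees every coin flip. The best known implementations in this setting use $\Theta(n)$ registers, while the lower bound is logarithmic. We give a randomized wait-free implementation from $\lceil\log_2 n\rceil+4$ registers of $O(\log n)$ bits, which is within three registers of the lower bound. It also improves, by a factor of about ten, the best bound for the weaker requirement of obstruction-freedom. More generally, we show that electing at least one and at most $\ell$ processes has space complexity $\log_2(n/\ell)+O(1)$. With $k$ participants our implementation takes $O(k\log n)$ expected steps per process, and we show how to trade registers for steps.

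## 1 Introduction

Test-and-set is one of the simplest synchronization primitives, and a common building block for mutual exclusion and renaming. It stores a bit, initially 0. Its only operation sets the bit to 1 and returns the old value, so among the processes that call it exactly one *wins*. It has no deterministic wait-free implementation from read/write registers [12], but randomized implementations have been known since 1992 [1, 14].

We study how many registers such an implementation needs. We work in the model of those first implementations. Processes are asynchronous and may crash, so no process can wait for another. The order of their steps is chosen by a *strong adversary*, which knows the whole past of the execution. In particular, it can look at a coin flip and then delay the write that depends on it. We ask for the following guarantee:

> In every execution at most one process wins, and if all participants finish then one of them wins. Under every strong adversary, every process takes finitely many steps in expectation.

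Logarithmically many registers are necessary [13, 9]. The best upper bound has remained $O(n)$ since [1]; see Table 1 of [10]. Giakkoupis, Helmi, Higham and Woelfel [8] obtained $O(\log n)$ registers under two weaker requirements. The first is obstruction-freedom, where a process only has to finish if it runs alone. The second is wait-freedom against an oblivious adversary, which fixes the schedule in advance. They pass from the first to the second by inserting random idle steps. This does not help against a strong adversary, which sees the idle steps and can still reproduce a non-terminating schedule.

We close the gap up to three registers. In our algorithm a process makes a sequence of *attempts*. It writes its name in a register $T$, called the *turn*, and then tries to occupy a row of registers, called *seats*. The attempt fails if the process loses the turn or finds a seat occupied. The difficulty is to decide which failed attempts are restarted.

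**Example 1.1.** Process $p$ takes the turn and finds the first seat empty. Process $q$ takes the turn. Now $p$ occupies the seat and notices that it has lost the turn, while $q$ finds the seat occupied. If both give up, nobody wins. If instead every process that loses the turn vacates its seats and restarts, then the adversary can make two processes take the turn from each other forever. We use the following rule:

> Process $q$ replaces its name in $T$ by an *offer* to $p$, and reads the seat again. If $p$ is still there, $q$ gives up. Otherwise $q$ enters a two-process election attached to the offer. Process $p$ vacates its seat and reads $T$. It enters the same election if it sees the offer, and gives up otherwise. Only the winner of this election restarts.

If $q$ gives up on its second read, then $p$ has not yet vacated the seat, and so it will see the offer. Hence exactly one of the two processes restarts. With more processes, offers can be overwritten, and all the two-process elections have to share two registers. We show that the rule still keeps some process alive, and that no process restarts more than $6n$ times.

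Table 1 compares our bounds with earlier ones. The same algorithm elects between one and $\ell$ processes with $\lceil\log(n/\ell)\rceil+4$ registers, and we prove that more than $\log(n/\ell)$ are necessary. The saving in space costs steps. For every $1\le g\le n$ we obtain $O(n/g+\log n)$ expected steps with $O(g\log(2n/g))$ registers.

| Progress guarantee | Registers | Steps | Source |
|---|---|---|---|
| deadlock-free election, no crashes | $\lceil\log n\rceil+1$ | unbounded | [13] |
| obstruction-free | $6\lfloor\log_{3/2}n\rfloor+7\approx 10.3\log n$ | $O(\log n)$ alone | [8] |
| oblivious adversary | $O(\log n)$ | $O(\log^* n)$ | [8] |
| strong adversary | $\Theta(n)$ | $O(\log k)$ | [10] |
| obstruction-free | $\lceil\log n\rceil+4$ | $O(\log n)$ alone | Theorem 5.4 |
| strong adversary | $\lceil\log n\rceil+4$ | $O(k\log n)$ | Theorem 5.4 |
| strong adversary | $\log n+O(\log^* n)$ | $O(k+\log n)$ | Theorem 5.5 |

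*Table 1: Bounds for $n$ processes, of which at most $k$ participate. Logarithms are in base 2 unless stated otherwise.*

**Related work.** Tromp and Vitányi [14] solved the two-process case against a strong adversary, and Afek, Gafni, Tromp and Vitányi [1] extended it to $n$ processes with a tournament tree. Alistarh et al. [3] reduced the expected number of steps to $O(\log k)$ using $\Theta(n^3)$ registers, and Giakkoupis and Woelfel [10] brought the space back to $\Theta(n)$. Faster algorithms exist for weaker adversaries [2, 10]. For obstruction-free algorithms, the space was reduced to $O(\sqrt n)$ in [7] and to $O(\log n)$ in [8]. Alistarh and Ellen [4] recently achieved a constant number of steps for a process running alone, using an unbounded sequence of registers. Ellen, Gelashvili and Zhu [5] showed that every randomized wait-free algorithm for a task can be made obstruction-free without extra registers. Our result gives a converse for test-and-set, up to an additive constant.

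Our algorithm uses three known ingredients. The turn and the row of seats, with a factor of two gained at each seat, come from the election algorithm of Styer and Peterson [13], in which a process waits when it finds a seat occupied. The two-process election is that of [14]. The idea of labelling a subsidiary competition, so that a process with an outdated label loses and can be charged for the damage it does, is from [8]. What is new is the restart rule that replaces waiting, and its analysis.

**Structure of the paper.** Section 2 fixes the model, and Section 3 reduces test-and-set to an election problem. Section 4 presents the algorithm and proves that its outputs are correct. Section 5 bounds the number of restarts and steps, and shows that the number of registers is optimal up to an additive constant. Three proofs are given in the Appendix.

## 2 Preliminaries

**Shared memory.** There are $n\ge2$ processes with identifiers $1,\dots,n$. They communicate through atomic registers, each of which can be read and written by every process. A *step* is one read or one write, followed by local computation that may include fair coin flips. An *execution* is a sequence of steps from the initial configuration, with arbitrary outcomes of the coins. A process *participates* if it takes a step, and *finishes* when it returns a value. It *covers* a register if its next step is a write to that register.

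**Adversaries.** A *strong adversary* maps each finite execution, including the outcomes of its coins, to the process that moves next, or to the decision to stop. The *step complexity* of an algorithm for $k$ participants is the supremum of
$$\mathbb E\big[\max_p\ \text{(number of steps of } p)\big]$$
over all strong adversaries that never let more than $k$ processes participate.

**Progress conditions.** An algorithm is *randomized wait-free* if its step complexity for $n$ participants is finite. A deterministic algorithm is *obstruction-free* if, after any finite execution, any process that runs alone finishes. Both conditions imply *nondeterministic solo termination* [6]: after any finite execution, any process that runs alone finishes for some outcomes of its coins.

## 3 The election problem

A one-shot test-and-set implementation lets each process call the operation once. It is *linearizable* if, for every finite execution, the completed calls and some of the pending calls can be ordered so that the first returns 0, all others return 1, and a call that returns before another one starts precedes it. It is more convenient to work with the following problem.

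**Definition 3.1 ($\ell$-election).** Let $1\le\ell<n$. An algorithm in which processes return *win* or *lose* solves *$\ell$-election* if in every execution

- at most $\ell$ processes win, and
- if some process participates and all participants finish, then at least one wins.

The algorithm is *gated* if every winner takes its first step before any process finishes.

The next reduction is standard; see for example [11, 10]. The proof is in Appendix A.

**Lemma 3.2.** *A gated algorithm for 1-election that satisfies nondeterministic solo termination is a linearizable test-and-set implementation, when win is read as 0 and lose as 1. Any algorithm for 1-election can be made gated with one more register and two more steps per process.*

## 4 A restart algorithm for the election problem

We describe a family of algorithms $\mathcal A[L]$, where $L\ge1$ is the number of seats. Section 4.1 gives the code, Section 4.2 introduces the notions used in the analysis, and Section 4.3 bounds the number of winners from both sides.

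### 4.1 The algorithm

The algorithm uses $L+3$ registers: the turn $T$, the seats $V[1],\dots,V[L]$, and two registers $D[0],D[1]$. Initially the turn and the seats hold $\bot$, and $D[0],D[1]$ hold $(\bot,\bot)$. The code is in Figure 1. Every occurrence of a shared register in it is a separate step.

```
Elect()                                       code of process p
 1  if T ≠ ⊥ then return lose
 2  for c = 1, 2, 3, ... do                   one attempt per iteration
 3      a ← (p,c);  T ← a;  h ← 0
 4      loop
 5          b ← V[h+1]
 6          if b ≠ ⊥ then exit loop           seat occupied by b
 7          h ← h+1;  V[h] ← a
 8          if T ≠ a then exit loop           turn lost
 9          if h = L then return win
10      for i = h down to 1 do
11          if V[i] = a then V[i] ← ⊥
12      x ← T
13      if x = a then
14          x ← ⟨a,b⟩;  T ← x                 make an offer to b
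15          if V[h+1] = b then return lose
16          if not Duel(x,0) then return lose
17      else if x = ⟨a',a⟩ for some a' then   an offer to a
18          if not Duel(x,1) then return lose
19      else return lose

Duel(x,s)
20  v ← me
21  loop
22      D[s] ← (x,v)
23      (y,w) ← D[1−s];  z ← me or he, by a fair coin
24      if T ≠ x then return false
25      if y ≠ x then return true
26      if v = choose then
27          if w = choose then v ← z else v ← opposite of w
28      else if v = w then v ← choose
29      else return (v = me)
```

*Figure 1: The algorithm $\mathcal A[L]$. Lower-case variables are local. The values* me *and* he *are opposites of each other.*

An *attempt* is an iteration of lines 3–19. We identify it with its *tag* $a=(p,c)$, and attribute its steps to $a$. An attempt *clears* a seat when it writes $\bot$ to it in line 11. A value $\langle a,b\rangle$ written in line 14 is an *offer*; offers are distinct from tags.

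An attempt that calls $\mathrm{Duel}(x,s)$ *plays* the duel of $x$ on side $s$. The duel of $\langle a,b\rangle$ can only be played by $a$ on side 0 and by $b$ on side 1, once each. We call $x$ the *label* of the values written in line 22. Apart from the labels and lines 24–25, Duel is the protocol of [14].

An attempt *restarts* if its call of Duel returns true. This is the only way for a process to begin another attempt. So in a finite execution each process has at most one attempt that does not restart. For now the counter $c$ is unbounded; Lemma 5.2 will show that it never exceeds $6n+1$.

### 4.2 Periods and overtaken attempts

Fix a finite execution. The *period* of a value $x$ written to $T$ starts with that write and ends just before the next write to $T$, if there is one. Two facts follow directly from the code.

**(F1)** No value is written to $T$ twice, and $\bot$ is never written to $T$. So the periods are disjoint intervals, and a value that has been replaced in $T$ never returns.

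**(F2)** An attempt $a$ writes its tag to $V[i]$ at most once, and no other attempt writes this tag there. So once $a$ has been replaced in $V[i]$, it never returns. In particular $V[i]\ne a$ at all times after $a$ has completed line 11 for $i$.

By (F1), an attempt that reads its own tag in line 12 has left the loop in line 6. Hence in line 14 we have $h<L$, and $b$ is a tag that was read from $V[h+1]$.

We treat the turn as level 0 and the seats as levels $1,\dots,L$.

**Definition 4.1 (Overtaken attempts).** An attempt $a$ *takes level 0* when it writes its tag to $T$. For $i\ge1$, it *takes level $i$* when it writes its tag to $V[i]$, provided that this write lies in the period of $a$. It *inspects* level $i\ge1$ when it reads $V[i]$ in line 11, and it inspects level 0 when it reads $T$ in line 12.

The attempt $a$ is *overtaken at level $i$* if it takes level $i$, and another attempt takes level $i$ at a later time at which $a$ has not yet inspected that level. We write $O_i$ for the set of attempts overtaken at level $i$.

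An attempt takes levels in increasing order, always within its own period, and inspects them in decreasing order. By line 8 and (F1), an attempt that reads $V[i]$ in line 5 has already taken level $i-1$. A winning attempt takes all levels and inspects none.

**Definition 4.2 (Stale writes).** A write in line 22 with label $x$ is *stale* if $T\ne x$ when it is performed.

A player enters the duel of $x$ only after $x$ has been written to $T$. By (F1), after a stale write it can only return false in line 24 and lose. This gives a third fact.

**(F3)** Each process performs at most one stale write, and a winner performs none.

### 4.3 Correctness proof

We first show that reusing the two registers of Duel does limited harm. It can let both players succeed, but only at the cost of a stale write.

**Lemma 4.3 (Duels).** *Let $x$ be an offer.*

*(a) Suppose that $x$ is the last value written to $T$, that some attempt plays the duel of $x$, and that all its players return. Then some player returns true.*

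*(b) If both players of the duel of $x$ return true, then a stale write occurs in the period of $x$.*

*Proof.* Only the player on side $s$ writes the label $x$ to $D[s]$. So if a player of $x$ reads the label $x$ in line 23, it has read the most recent write of its opponent in this duel.

(a) No player returns in line 24. Hence a player that returns false does so in line 29, having read the label $x$ and having last written $(x,\mathit{he})$. Suppose no player returns true. Then there are two players, and both last write $(x,\mathit{he})$. Consider the one whose last write comes later. Its next read returns either a label other than $x$, or $(x,\mathit{he})$. In the first case it returns true, and in the second it writes again. Both are contradictions.

(b) The last step of each player reads $T=x$, so all their steps in this duel lie in the period of $x$. Suppose that this period contains no stale write. Then during the period $D[s]$ is written only by the player on side $s$. So a player reads a label other than $x$ only before the first write of its opponent. Such a read must be in the reader's first iteration, since in any earlier iteration it would also have read another label and returned. Thus, whether a player returns true in line 25 or in line 29, its last write is $(x,\mathit{me})$. The player whose last write comes later then reads $(x,\mathit{me})$, and executes line 28 instead of returning. This is a contradiction. ∎

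The next two lemmas bound the number of winners. The first shows that each seat halves the number of overtaken attempts.

**Lemma 4.4 (Halving).** *For $1\le i\le L$ we have $O_i\subseteq O_{i-1}$ and $|O_{i-1}|\ge2|O_i|$.*

*Proof.* Let $a\in O_i$, and let $a'$ be the next attempt to take level $i$ after $a$. Let $t<t'$ be the times at which they take it. At time $t'$ the attempt $a$ has not inspected level $i$, and therefore has not inspected level $i-1$. The period of $a'$ comes after that of $a$. So $a'$ takes level $i-1$ after $a$ does and before $t'$, and $a\in O_{i-1}$.

The attempt $a'$ reads $V[i]=\bot$ in its own period and before $t'$, hence between $t$ and $t'$. So $V[i]$ is cleared between $t$ and $t'$. Let $t^*$ be the first time this happens, and let $\varphi(a)$ be the attempt that does it. It suffices to show that $\varphi$ is an injection from $O_i$ into $O_{i-1}\setminus O_i$.

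- The intervals $(t,t')$ of different members of $O_i$ are disjoint, and an attempt clears $V[i]$ at most once. So $\varphi$ is injective.
- The tag of a member of $O_i$ is replaced in $V[i]$ before it inspects level $i$. By (F2) it never clears $V[i]$. So $\varphi(a)\notin O_i$, and in particular $\varphi(a)\ne a$.
- Before $t^*$, the attempt $\varphi(a)$ read $V[i]=\bot$ in line 5. Since $V[i]\ne\bot$ between $t$ and $t^*$, this read precedes $t$. So $\varphi(a)$ took level $i-1$ before $t$, and its period precedes that of $a$. Thus $a$ takes level $i-1$ after $\varphi(a)$ does and before $t^*$. At time $t^*$ the attempt $\varphi(a)$ has not inspected level $i-1$. So $\varphi(a)\in O_{i-1}$. ∎

The second lemma is the purpose of the restart rule. However many attempts are made, only linearly many are overtaken.

**Lemma 4.5.** *If $k$ processes participate and $W$ of them win, then $|O_0|\le2k-W$.*

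*Proof.* Let $a\in O_0$. By (F1), $a$ does not read its own tag in line 12. So if $a$ restarts, it does so on side 1 of the duel of some offer $\langle a',a\rangle$. We distinguish three cases.

1. The attempt $a$ does not restart. We charge $a$ to itself.
2. The attempt $a$ restarts and $a'$ does not. We charge $a$ to $a'$.
3. Both restart. We charge $a$ to a stale write in the period of $\langle a',a\rangle$, which exists by Lemma 4.3(b).

In case 2 the attempt $a'$ read its own tag in line 12, so $a'\notin O_0$. Moreover, it writes only one offer. Hence cases 1 and 2 together charge pairwise distinct attempts that do not restart, and there are at most $k$ such attempts. In case 3, different attempts $a$ have different offers, whose periods are disjoint. So they are charged to different stale writes. By (F3) there are at most $k-W$ of these. ∎

It remains to show that the rule does not eliminate everybody.

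**Lemma 4.6.** *If some process participates and all participants finish, then some process wins.*

*Proof.* The first process to move reads $\bot$ in line 1, and later writes to $T$. Let $x$ be the last value written to $T$.

Suppose that $x$ is a tag $a$. If $a$ reached line 12, it would read its own tag and then write an offer to $T$. So it does not reach line 12, and therefore wins.

Suppose that $x$ is an offer $\langle a,b\rangle$. A player of $x$ that returned true would start a new attempt and write to $T$. So by Lemma 4.3(a) nobody plays the duel of $x$. Hence $a$ loses in line 15: after writing $x$, it reads the tag $b$ in a seat. By (F2), at this time $b$ has not completed line 11 for that seat, and so it has not executed line 12. If $b$ executed line 12 later, it would read $x$ and play the duel of $x$. So $b$ never reaches line 12, and therefore wins. ∎

**Theorem 4.7.** *In every execution of $\mathcal A[L]$ with $k\ge1$ participants, at most $\lceil k/2^{L-1}\rceil$ processes win, and if all participants finish then at least one wins. Moreover, $\mathcal A[L]$ is gated.*

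*Proof.* It suffices to consider finite executions. Suppose that $W\ge1$ processes win. Every winning attempt takes level $L$ and never inspects it, so all of them except the last to take it belong to $O_L$. By Lemmas 4.4 and 4.5,
$$2^L(W-1)\le2^L|O_L|\le|O_0|<2k.$$
Hence $W\le\lceil k/2^{L-1}\rceil$. The second claim is Lemma 4.6. Finally, a winner reads $T=\bot$ in its first step, whereas $T\ne\bot$ from the moment any process finishes. ∎

## 5 Quantitative analysis

Nothing so far shows that processes finish. We first bound the number of restarts, for all schedules and all outcomes of the coins. Randomization is then needed only to end each duel.

### 5.1 Restarts and steps

**Lemma 5.1.** *If an attempt $a$ writes the offer $\langle a,b\rangle$ with $h=i$, then $b\in O_i$.*

*Proof.* The attempt $a$ read $V[i+1]=b$ in line 5, within its period and after taking level $i$. We have $b\ne a$, since $a$ did not write to $V[i+1]$. The attempt $b$ took level $i$ before writing to $V[i+1]$, so its period precedes that of $a$. By (F2), at the time of this read $b$ had not completed line 11 for $i+1$, and so had not inspected level $i$. Hence $a$ overtakes $b$ at level $i$. ∎

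**Lemma 5.2 (Number of restarts).** *In an execution with $k$ participants, every process restarts at most $6k$ times.*

*Proof.* Again it suffices to consider finite executions. Fix a process $p$.

An attempt that restarts on side 1 is the second component of an offer. By Lemmas 5.1 and 4.4 it belongs to $O_0$. By Lemma 4.5 there are at most $2k$ such attempts.

To an attempt of $p$ that restarts on side 0, associate the pair $(h,b)$ of its line 14. By Lemma 5.1 we have $b\in O_h$. This attempt read $V[h+1]=b$ in line 5, and then $V[h+1]\ne b$ in line 15. By (F2), no later attempt of $p$ has the same pair. So $p$ restarts on side 0 at most
$$\sum_{i=0}^{L-1}|O_i|\le2|O_0|\le4k$$
times. ∎

The expected length of a duel is constant, as in [14]. Since our duels can be disturbed by other processes, and since we need to bound the maximum over all processes, we give a proof in Appendix B.

**Lemma 5.3 (Steps spent in duels).** *Consider an algorithm built from instances of $\mathcal A[L]$ on disjoint registers, and a strong adversary under which no process ever plays more than $A$ duels. The expected maximum, over all processes, of the number of steps spent in duels is $O(A+\log n)$.*

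**Theorem 5.4.** *Let $1\le\ell<n$.*

*(a) There is a randomized wait-free algorithm for $\ell$-election that uses $\lceil\log(n/\ell)\rceil+4$ registers of $4\log n+O(1)$ bits. Its step complexity for $k$ participants is $O(k\log n)$.*

*(b) There is a deterministic obstruction-free algorithm with the same registers, in which a process running alone after any execution finishes within $O(\log n)$ steps.*

*For $\ell=1$, both are linearizable test-and-set implementations from $\lceil\log n\rceil+4$ registers.*

*Proof.* (a) Take $\mathcal A[L]$ with $L=\lceil\log(n/\ell)\rceil+1$. It solves $\ell$-election by Theorem 4.7. By Lemma 5.2 a process makes at most $6k+1$ attempts, so a tag has $2\log n+O(1)$ bits. A register holds at most two tags and $O(1)$ further bits. Each attempt consists of $O(L)$ steps and at most one duel. The bound on the step complexity follows from Lemma 5.3.

(b) Always set $z$ to *me*. Theorem 4.7 and Lemma 5.2 hold for all outcomes of the coins, so they still apply. Let a process run alone. If it is in a duel on side $s$, then $D[1-s]$ no longer changes. Once it executes line 27 with the current content of that register, its value $v$ differs from $w$, and it returns in the next iteration. So the duel ends within $O(1)$ steps, and the current attempt within $O(L)$ steps. If the process restarts, its next attempt keeps the turn. That attempt either wins, or finds an occupied seat and loses in line 15.

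The last claim follows from Lemma 3.2. ∎

### 5.2 Trading registers for steps

Instances of $\mathcal A[L]$ can be composed by letting the winners of one instance enter another, while its losers lose. If all participants finish, then every instance that is entered has a winner. So the composed algorithms below have a winner too.

**Theorem 5.5.** *Test-and-set has randomized wait-free linearizable implementations from registers of $O(\log n)$ bits with*

*(a) $\log n+O(\log^*n)$ registers and step complexity $O(k+\log n)$;*

*(b) $O(g\log(2n/g))$ registers and step complexity $O(n/g+\log n)$, for every integer $1\le g\le n$.*

*Proof.* (a) Let $\lambda_1=1$ and $\lambda_{j+1}=2^{\lambda_j}$. Stop at the first $J$ for which $\lambda_1+\dots+\lambda_J\ge\lceil\log n\rceil$, and decrease $\lambda_J$ so that equality holds. Then $J=O(\log^*n)$. Run $\mathcal A[\lambda_1+1],\dots,\mathcal A[\lambda_J+1]$ in sequence. This uses $\lceil\log n\rceil+4J$ registers, and it is gated because its first instance is.

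By Theorem 4.7, at most $k_j=\lceil k/2^{\lambda_1+\dots+\lambda_{j-1}}\rceil$ processes enter instance $j$, and at most one wins instance $J$. By Lemma 5.2, in instance $j$ a process plays $O(k_j)$ duels and takes $O(k_j\lambda_j)$ other steps. Since $1\le\lambda_j\le2^{\lambda_{j-1}}$ for $j\ge2$,
$$\sum_{j=1}^Jk_j\lambda_j\le\lceil\log n\rceil+k+\sum_{j\ge2}\frac{k}{2^{j-2}}=\lceil\log n\rceil+3k.$$
Lemma 5.3 gives the claim.

(b) Split the processes into $g$ classes of size at most $r=\lceil n/g\rceil$. Each class with more than one member elects a process as in (a), with $r$ in place of $n$ in the definition of the $\lambda_j$. This takes $O(\log r)$ registers per class. The elected processes then climb a balanced binary tree with $g$ leaves, as in [1]. Each inner node is an instance of $\mathcal A[2]$. By induction and Theorem 4.7, it is entered by at most two processes and won by at most one. Finally, add the register of Lemma 3.2. A process plays $O(r+\log n)$ duels and takes $O(r+\log n)$ other steps, so Lemma 5.3 applies again. ∎

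For $g=\lceil n/\log n\rceil$ we get $O(\log n)$ expected steps with $O(n\log\log n/\log n)$ registers. So the step complexity of the tournament tree is already attainable with sublinear space.

### 5.3 Optimality of the number of registers

For $\ell=1$ the following bound is not new. Styer and Peterson [13] proved it for deadlock-free election, and Giakkoupis and Woelfel [9] proved a logarithmic bound under nondeterministic solo termination. In Appendix B we adapt the covering argument of [9] to several winners.

**Theorem 5.6.** *If an algorithm for $\ell$-election satisfies nondeterministic solo termination and uses $m$ registers, of any size, then $n\le2^{m-1}(2\ell-1)$.*

Together with Theorem 5.4, this determines the space complexity up to an additive constant.

**Corollary 5.7.** *Let $m(n,\ell)$ be the least number of registers of a randomized wait-free algorithm for $\ell$-election. Then*
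$$\log(n/\ell)<m(n,\ell)\le\lceil\log(n/\ell)\rceil+4.$$
*For test-and-set, the least number of registers lies between $\lceil\log n\rceil+1$ and $\lceil\log n\rceil+4$. The same bounds hold for obstruction-free algorithms.*

## 6 Conclusions

We have shown that test-and-set can be implemented against a strong adversary from $\lceil\log n\rceil+4$ registers, where linearly many were used before. So tolerating any number of crashes under this adversary costs at most three registers more than electing a leader among processes that never fail and may wait for each other.

Two questions remain. We do not know which of the four values allowed by Corollary 5.7 is the right one. We also have no lower bound matching the trade-off of Theorem 5.5. In particular, we do not know whether the numbers of registers and of steps can both be polylogarithmic against a strong adversary.

## References

[1] Y. Afek, E. Gafni, J. Tromp, and P. M. B. Vitányi. Wait-free test-and-set. In *WDAG*, pages 85–94, 1992.

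[2] D. Alistarh and J. Aspnes. Sub-logarithmic test-and-set against a weak adversary. In *DISC*, pages 97–109, 2011.

[3] D. Alistarh, H. Attiya, S. Gilbert, A. Giurgiu, and R. Guerraoui. Fast randomized test-and-set and renaming. In *DISC*, pages 94–108, 2010.

[4] D. Alistarh and F. Ellen. An obstruction-free implementation of test-and-set from registers with constant solo step complexity. arXiv:2612.04240, 2026.

[5] F. Ellen, R. Gelashvili, and L. Zhu. Revisionist simulations: A new approach to proving space lower bounds. In *PODC*, pages 61–70, 2018.

[6] F. Fich, M. Herlihy, and N. Shavit. On the space complexity of randomized synchronization. *J. ACM*, 45(5):843–862, 1998.

[7] G. Giakkoupis, M. Helmi, L. Higham, and P. Woelfel. An $O(\sqrt n)$ space bound for obstruction-free leader election. In *DISC*, pages 46–60, 2013.

[8] G. Giakkoupis, M. Helmi, L. Higham, and P. Woelfel. Test-and-set in optimal space. In *STOC*, pages 615–623, 2015. Full version: Deterministic and fast randomized test-and-set in optimal space, arXiv:1608.06033.

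[9] G. Giakkoupis and P. Woelfel. On the time and space complexity of randomized test-and-set. In *PODC*, pages 19–28, 2012.

[10] G. Giakkoupis and P. Woelfel. Efficient randomized test-and-set implementations. *Distributed Comput.*, 32(6):565–586, 2019. arXiv:1902.04002.

[11] W. Golab, D. Hendler, and P. Woelfel. An $O(1)$ RMRs leader election algorithm. In *PODC*, pages 238–247, 2006.

[12] M. Herlihy. Wait-free synchronization. *ACM Trans. Program. Lang. Syst.*, 13(1):124–149, 1991.

[13] E. Styer and G. L. Peterson. Tight bounds for shared memory symmetric mutual exclusion problems. In *PODC*, pages 177–191, 1989.

[14] J. Tromp and P. M. B. Vitányi. Randomized two-process wait-free test-and-set. *Distributed Comput.*, 15(3):127–135, 2002.

## A Proofs of Section 3

*Proof of Lemma 3.2.* Take a nonempty finite execution, and extend it by running the unfinished participants to completion, one at a time. Exactly one participant wins. Order its call first, and the other calls by their first steps. The winning call starts before any call returns, so this order respects the precedence of calls in the original execution.

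For the second claim, add a bit that is initially 0. A process first reads it. If it reads 1 it loses; otherwise it writes 1 and runs the election. The first process to read the bit enters the election, so the new algorithm solves 1-election. A winner reads 0, and the bit is 1 from the moment any process finishes. So the algorithm is gated. ∎

## B Proofs of Section 5

*Proof of Lemma 5.3.* Consider the duel of an offer $x$, and a read in line 23 by one of its players that returns the label $x$. As noted in Lemma 4.3, it returns the most recent write of the opponent in this duel. Call this read a *choice* if $v=\mathit{choose}$, and a *tie* if $v=w\ne\mathit{choose}$. The *outcome* of a choice is the value prescribed by line 27. It is determined in the same step, because the coin is flipped there. Before each choice, and after the previous one if there is one, a player must tie.

A player is *undecided* from a tie until its next choice, or forever if there is none. At all other times after entering the duel, even after returning, it is *committed*: to *me* before its first choice, and afterwards to the outcome of its latest choice. An undecided player writes only *choose*. If a player is committed to $u$, then its most recent write in this duel, if any, is $u$ or *choose*. This has two consequences.

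1. Once the players are committed to different values, neither ties again.
2. If a player makes a choice while its opponent is committed, then with conditional probability at least $1/2$ they become committed to different values. Indeed, it either reads the opponent's value and takes the opposite, or reads *choose* and uses a fresh coin.

We claim that, given the execution up to just before a choice of a player $P$, this choice is the last of $P$ in this duel with probability at least $1/2$. If the opponent $Q$ is committed, this follows from 1 and 2. Suppose that $Q$ is undecided. The outcome of the choice differs from the value $w$ that $P$ reads, and from *choose*. As long as $Q$ remains undecided, its most recent write is $w$ or *choose*, so $P$ cannot tie. If $Q$ makes another choice, then $P$ is still committed at that time. By 1 and 2, with conditional probability at least $1/2$ it never ties again. This proves the claim.

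Now let $N_p$ be the total number of choices of a process $p$, over all its duels. Let $I_j=1$ if the $j$-th of these choices does not exist or is the last of $p$ in its duel, and $I_j=0$ otherwise. If the $j$-th choice exists, then $I_1,\dots,I_{j-1}$ are determined before it is made. So the claim gives $\Pr[I_j=1\mid I_1,\dots,I_{j-1}]\ge1/2$. If $N_p>t$, then $I_1+\dots+I_t<A$. By Hoeffding's inequality, for $t\ge4A$,
$$\Pr[N_p>t]\le\Pr[\mathrm{Bin}(t,1/2)\le t/4]\le e^{-t/8}.$$
A union bound over the processes yields
$$\mathbb E\big[\max_pN_p\big]\le4A+\sum_{t\ge0}\min\{1,ne^{-t/8}\}=O(A+\log n).$$
A call of Duel with $j$ choices has at most $2j+2$ iterations of three steps each. So $p$ spends at most $6(N_p+A)$ steps in duels. ∎

*Proof of Theorem 5.6.* For $c\ge1$, a *$c$-arrangement* consists of a finite execution and a partition of the $n$ processes into *groups*, with the following properties.

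1. Every read is from a register that has not been written, or that was last written by a member of the reader's group.
2. Every group is *closed* or *open*. A closed group contains a winner. An open group contains no winner, and has a designated member that covers a register at the end of the execution. We say that the group covers this register.
3. Every register is covered by at most $c$ groups, and every register that has been written is covered by exactly $c$.

We use the following observation twice. Choose a nonempty set of open groups that together cover all written registers, and let $G$ be their union. Let their designated members write, and then run the members of $G$ to completion, one at a time. *Then some member of $G$ wins.* Indeed, the members of $G$ read only initial values and values written by $G$. So deleting the steps of all other processes gives an execution in which only $G$ participates and everybody finishes.

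There is an $n$-arrangement with $n$ groups. To obtain it, run each process along a terminating solo execution until it wins or is about to write. It cannot lose first, because it cannot distinguish this execution from one in which it is the only participant.

Given a $c$-arrangement with $f$ groups and $c\ge2$, we construct a $(c-1)$-arrangement. Let $R$ and $R'$ be the sets of registers covered by exactly $c$ and exactly $c-1$ groups. If $R$ is empty, then no register has been written, and we already have a $(c-1)$-arrangement.

Otherwise choose, for each register of $R$, one group covering it, and merge these groups into $G$. Run $G$ as in the observation, but stop as soon as one of its members wins or is about to write outside $R\cup R'$. In the first case $G$ is closed. In the second it is open, with that member designated. Now every register of $R\cup R'$ is covered by exactly $c-1$ groups, and all written registers are among these. Every other register is covered by at most $(c-2)+1$ groups. So we have a $(c-1)$-arrangement, and its number of groups is
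$$f'=f-|R|+1\ge f-\lfloor f/c\rfloor+1.$$

To follow the number of groups, define
$$\Psi(c,f)=\max_{j\ge1}\ 2^{j-1}\big(f-(j-1)c\big).$$
The term for $j+1$ is at least the term for $j$ exactly when $f\ge(j+1)c$. So the maximum is attained at $j=\max\{1,\lfloor f/c\rfloor\}$. The construction never decreases $\Psi$. This is clear if $R$ is empty. Otherwise $f\ge c$, and for $j=\lfloor f/c\rfloor$ we have
$$f'-(j-1)(c-1)\ge f-(j-1)c.$$
Since $\Psi(n,n)=n$, we obtain an $\ell$-arrangement with $f$ groups such that $\Psi(\ell,f)\ge n$.

This arrangement has an open group, for otherwise $f\le\ell$ and $\Psi(\ell,f)=f<n$. In particular $m\ge1$. By the observation, the open groups can produce a further winner, so at most $\ell-1$ groups are closed. At most $m\ell$ groups are open. As $\Psi$ is increasing in $f$,
$$n\le\Psi(\ell,\,m\ell+\ell-1)=2^{m-1}(2\ell-1).\qquad∎$$
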